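\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Curves of given genus with a prescribed number of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14G05}

\begin{abstract}
Fix a number field $K$ and an integer $g\geq 5$. The best known constructions over $\QQ$ give curves of genus $g$ with at least $8g+O(1)$ rational points, but they do not say how many points these curves have. We prove that every integer $0\leq n\leq 8g-17$ is the exact number of $K$-points on infinitely many curves of genus $g$. Our curves are defined over $\QQ$, have absolutely simple Jacobians, and are Zariski dense in the moduli space of hyperelliptic curves. They are integral fibers of pencils for which a partial $2$-descent involves the same finite set of primes on every such fiber.
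\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $g\geq 2$ be an integer. All curves will be smooth, projective and geometrically integral. By Faltings' theorem \cite{Fa}, a curve $C/K$ of genus $g$ has finitely many $K$-points. Let $\calN(K,g)$ be the set of integers $n$ such that $|C(K)|=n$ for infinitely many curves $C/K$ of genus $g$, no two of which are isomorphic over $\Qbar$.

Caporaso, Harris and Mazur \cite{CHM97} deduced from the weak Lang conjecture that $|C(K)|$ is bounded in terms of $K$ and $g$, so $\calN(K,g)$ should be finite. In the other direction, Mestre constructed curves over $\QQ$ with at least $8g+12$ rational points, cf.~\cite{CHM95}. Suresh \cite{Su} raised this to $8g+32$ when $g\geq 8$ and $g\equiv 2\pmod 3$. To our knowledge, the coefficient $8$ has not been improved over $\QQ$. These constructions give only lower bounds for $|C(K)|$, and so they do not place any particular integer in $\calN(K,g)$. We consider whether there can be gaps in the range that they cover.

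\begin{question}\label{Q:main}
Is there an absolute constant $c$ such that $\calN(K,g)$ contains every integer $0\leq n\leq 8g-c$?
\end{question}

The following theorem answers Question~\ref{Q:main} affirmatively. Denote by $\calH_g$ the coarse moduli space of hyperelliptic curves of genus $g$, and by $J_C$ the Jacobian of a curve $C$. For an abelian variety $A$, we write $\End(A)$ for its ring of endomorphisms over an algebraic closure.

\begin{thm}\label{T:main}
Let $K$ be a number field, and take integers $g\geq 5$ and $0\leq n\leq 8g-17$. The hyperelliptic curves $C/\QQ$ of genus $g$ that satisfy
\[
|C(\QQ)|=|C(K)|=n \qquad\text{and}\qquad \End(J_C)=\ZZ
\]
are Zariski dense in $\calH_g$. In particular, $n\in\calN(K,g)$.
\end{thm}

Since their Jacobians are absolutely simple, these curves do not cover any curve of smaller positive genus. We also have no useful upper bound for their Mordell--Weil ranks. We will instead control their points by passing to unramified covers.

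Our curves are given by equations
\begin{equation}\label{E:intro}
y^2=P(x)\cdot\big(P(x)(H(x)+t)^2-D(x)\big)
\end{equation}
with $t\in\ZZ$. Here $P$ and $D$ are coprime monic polynomials of degrees $5$ and $4g-11$, and $H$ is the polynomial part of the expansion of $\sqrt{D/P}$ at infinity. Each rational root of $D$ gives a pair of rational points. Using an approximate square root to keep the genus small is Mestre's idea; his construction corresponds to $P=1$.

The second factor in (\ref{E:intro}) is congruent to $-D$ modulo $P$, so its resultant with $P$ is independent of $t$. The curve acquires new bad primes as $t$ varies, but the part of the $2$-descent attached to the roots of $P$ does not see them. This lets us lift the $x$-coordinates of the $K$-points of all the integral fibers to a single finite collection of curves of genus $5$. By Faltings' theorem, only finitely many $x$-coordinates occur in total. We then remove the unwanted ones with Hilbert's irreducibility theorem.

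\subsection{Some earlier results}

Poonen \cite{Po} proved that for every global field and every $n\geq 0$, some curve over that field has exactly $n$ rational points. Santicola \cite{Sa} constructed curves over $\QQ$ whose rational points form a given finite subset of projective space. Neither result prescribes the genus. The idea of controlling the perfect powers among the values of a polynomial by building it from nearly coprime factors appears in work of Gajovi\'c \cite{Ga}. The descent that we use goes back to Chevalley and Weil; see \cite{BS} for a general treatment in the hyperelliptic case.

For very small $n$ and $K=\QQ$, much stronger statements are known. Poonen and Stoll \cite{PS} showed that for each $g\geq 3$, a positive proportion of odd degree hyperelliptic curves of genus $g$ have exactly one rational point. Shankar and Wang \cite{SW} proved an analogue for two points when $g$ is large. Both proofs use Chabauty's method and hence need Jacobians of small rank.

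\subsection{Aside: what remains open}

Theorem~\ref{T:main} does not determine $\calN(K,g)$. It says nothing about the finiteness of this set or about $g\leq 4$, and its range stops a bounded distance below the bounds of Mestre and Suresh. This loss comes from the factor $P$. Its degree cannot be lowered in our argument, since a double cover construction with only four branch points leads to auxiliary curves of genus $1$. Our proof is also ineffective. It shows that almost all integral fibers of a suitable family have exactly $n$ points, but it does not identify the exceptions.

\section{Main computation}\label{S:computation}

Fix a number field $K$ and an integer $g\geq 5$. Set
\[
m:=2g-8\geq 2 \qquad\text{and}\qquad d:=2m+5=4g-11.
\]

\begin{lemma}\label{L:root}
Let $k$ be a field of characteristic $0$, and let $P,D\in k[x]$ be monic of degrees $5$ and $d$, respectively. There is a unique monic $H\in k[x]$ of degree $m$ such that
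\[
\deg(PH^2-D)\leq m+4.
\]
The coefficients of $H$ are given by universal polynomials over $\QQ$ in the coefficients of $P$ and $D$.
\end{lemma}
\begin{proof}
Write $H=x^m+h_1x^{m-1}+\cdots+h_m$. The terms of degree $d$ in $PH^2$ and $D$ cancel. For $1\leq i\leq m$, the coefficient of $x^{d-i}$ in $PH^2-D$ is the sum of $2h_i$ and a universal polynomial in $h_1,\ldots,h_{i-1}$ and the coefficients of $P$ and $D$. Since $d-m-1=m+4$, the required bound says exactly that these $m$ coefficients vanish. This determines $h_1,\ldots,h_m$ in turn.
\end{proof}

With $P$, $D$ and $H$ as in Lemma~\ref{L:root} and $t\in k$, define
\begin{align}
Q_t&:=P\cdot(H+t)^2-D=(PH^2-D)+2tPH+t^2P, \label{E:Q}\\
F_t&:=PQ_t=\big(P\cdot(H+t)\big)^2-PD. \label{E:F}
\end{align}
Suppose that $t\neq 0$. Both $PH^2-D$ and $t^2P$ have degree at most $m+4$, so $Q_t$ has degree $m+5$ and leading coefficient $2t$. Therefore, $F_t$ has degree $m+10=2g+2$ and leading coefficient $2t$. When $F_t$ is also separable, we let $C_t$ be the hyperelliptic curve of genus $g$ with affine model
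\[
y^2=F_t(x).
\]

For the rest of this section, we take $k=\QQ$ and assume that $PD$ is separable. Our goal is to find $C_t(K)$ for most integers $t$ of a suitable form. Define
\[
\calX:=\{\xi\in K: P(\xi)\neq 0 \text{ and $F_t(\xi)$ is a square in $K$ for some $t\in\ZZ$}\},
\]
where $0$ counts as a square.

Let $L$ be a splitting field of $P$ over $K$, and let $e_1,\ldots,e_5\in L$ be the roots of $P$. For a finite place $v$ of $L$, let $\ord_v$ be the corresponding valuation with value group $\ZZ$. Since $PD$ is separable, we can choose a finite set $S$ of finite places of $L$ such that the following hold for all finite places $v\notin S$:
\begin{itemize}
\item the coefficients of $P$, $D$ and $H$, and hence also the $e_i$, are integral at $v$;
\item $e_i-e_j$ is a unit at $v$ whenever $i\neq j$;
\item $D(e_i)$ is a unit at $v$ for all $i$.
\end{itemize}
The set $S$ does not depend on $t$.

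\begin{lemma}\label{L:descent}
For all $\xi\in\calX$, all $1\leq i\leq 4$ and all finite places $v\notin S$ of $L$, the integer
\[
\ord_v\Big(\frac{\xi-e_i}{\xi-e_5}\Big)
\]
is even.
\end{lemma}
\begin{proof}
Choose $t\in\ZZ$ and $y\in K$ with $y^2=P(\xi)Q_t(\xi)$.

First suppose that $\ord_v(\xi)<0$. We have $\ord_v(\xi-e_j)=\ord_v(\xi)$ for every $j$, so the integer in question is $0$.

Now suppose that $\ord_v(\xi)\geq 0$. It suffices to show that $\ord_v(\xi-e_j)$ is even for each $1\leq j\leq 5$. This valuation is nonnegative, and we may assume that it is positive. For $l\neq j$, the element $\xi-e_l$ has the same reduction at $v$ as $e_j-e_l$ and hence is a unit. Thus $\ord_v(P(\xi))=\ord_v(\xi-e_j)>0$. Since $H(\xi)+t$ is integral at $v$, equation (\ref{E:Q}) gives
\[
Q_t(\xi)\equiv -D(\xi)\equiv -D(e_j) \pmod v.
\]
So $Q_t(\xi)$ is a unit at $v$, and therefore
\[
\ord_v(\xi-e_j)=\ord_v\big(P(\xi)Q_t(\xi)\big)=2\ord_v(y). \qedhere
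\]
\end{proof}

\begin{lemma}\label{L:finite}
The set $\calX$ is finite.
\end{lemma}
\begin{proof}
The classes in $L^\times/(L^\times)^2$ that have even valuation at every finite place outside $S$ form a finite group, by the finiteness of the class group and Dirichlet's $S$-unit theorem. Let $R\subseteq L^\times$ be a set of representatives for this group. For $c=(c_1,\ldots,c_4)\in R^4$, consider the affine variety over $L$ given by
\begin{equation}\label{E:Y}
P(x)\neq 0, \qquad c_iz_i^2=\frac{x-e_i}{x-e_5}\quad (1\leq i\leq 4).
\end{equation}
It is finite \'etale of degree $16$ over an open subset of the $x$-line, and hence is smooth. Taking valuations at $e_1,\ldots,e_4$ shows that the four functions $(x-e_i)/(x-e_5)$ are independent modulo squares in $\Qbar(x)^\times$. So (\ref{E:Y}) is geometrically integral. Let $Y_c/L$ be its smooth projective model.

The morphism $x\colon Y_c\to\mathbb P^1$ is Galois with group $(\ZZ/2\ZZ)^4$ and is branched exactly over $e_1,\ldots,e_5$. Its inertia groups are cyclic, so there are $8$ geometric points of ramification index $2$ over each $e_i$. By the Riemann--Hurwitz formula, the genus $g'$ of $Y_c$ satisfies $2g'-2=-32+5\cdot 8$. Thus $g'=5$, and $Y_c(L)$ is finite by Faltings' theorem.

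By Lemma~\ref{L:descent}, each $\xi\in\calX$ is the $x$-coordinate of an $L$-point of (\ref{E:Y}) for some $c$ in the finite set $R^4$. The lemma follows.
\end{proof}

We now recall what we need about \emph{thin} subsets of $\QQ^N$, where $N\geq 1$; see \cite[\S\S3.1--3.4]{Se92} for the definition and the proofs.
\begin{enumerate}
\item[(T1)] The rational points of a proper closed subset of $\Aff^N_\QQ$ form a thin set. Subsets and finite unions of thin sets are thin.
\item[(T2)] Let $G\in K[U_1,\ldots,U_N][Y]$ be monic in $Y$ and irreducible over $K(U_1,\ldots,U_N)$. The set of $u\in\QQ^N$ for which $G(u,Y)$ is reducible over $K$ is thin.
\item[(T3)] A thin set has density $0$ in $\ZZ^N$. In particular, it does not contain $\ZZ^N$.
\end{enumerate}

To control the points at infinity, we take $t$ of the form $2\varepsilon u^2$.

\begin{lemma}\label{L:points}
Fix a nonzero integer $\varepsilon$. Let $a$ and $b$ be the numbers of roots in $K$ of $P$ and $D$, respectively. Set $\delta:=1$ if $\varepsilon$ is a square in $K$, and $\delta:=0$ otherwise. There is a thin set $\Omega\subseteq\QQ$ containing $0$ with the following property. If $u\in\ZZ-\Omega$, $t=2\varepsilon u^2$ and $F_t$ is separable, then $C_t(K)$ consists of
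\begin{enumerate}
\item[(i)] the $a$ points $(\xi,0)$ with $\xi\in K$ and $P(\xi)=0$,
\item[(ii)] the $2b$ points $\big(\xi,\pm P(\xi)(H(\xi)+t)\big)$ with $\xi\in K$ and $D(\xi)=0$,
\item[(iii)] $2\delta$ points at infinity.
\end{enumerate}
In particular, $|C_t(K)|=a+2b+2\delta$.
\end{lemma}
\begin{proof}
Take any $\xi\in\calX$ with $D(\xi)\neq 0$, and let $U$ be a variable. By (\ref{E:F}), we have
\[
F_{2\varepsilon U^2}(\xi)=A(U)^2-\gamma,
\]
where $A(U):=P(\xi)(H(\xi)+2\varepsilon U^2)$ is nonconstant and $\gamma:=P(\xi)D(\xi)$ is nonzero. Suppose that $A^2-\gamma=B^2$ with $B\in K(U)$. Then $B\in K[U]$ and $(A-B)(A+B)=\gamma$. Both factors must be constant, which contradicts that $A$ is nonconstant. Thus $Y^2-F_{2\varepsilon U^2}(\xi)$ is irreducible over $K(U)$. By (T2), the set $\Omega_\xi$ of $u\in\QQ$ for which $F_{2\varepsilon u^2}(\xi)$ is a square in $K$ is thin.

Let $\Omega$ be the union of these sets $\Omega_\xi$, the set $\{0\}$, and the finite set of $u\in\QQ$ that satisfy $H(\xi)+2\varepsilon u^2=0$ for some root $\xi$ of $D$. It is thin by Lemma~\ref{L:finite} and (T1).

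Take $u$ and $t$ as in the lemma, and let $(\xi,y)$ be an affine point of $C_t(K)$. If $P(\xi)D(\xi)\neq 0$, then $\xi\in\calX$ and $u\in\Omega_\xi$, which is impossible. So $\xi$ is a root of $P$ or of $D$, and (\ref{E:F}) shows that the affine $K$-points are exactly those in (i) and (ii). These points are distinct, since $PD$ is separable and $H(\xi)+t\neq 0$ for each root $\xi$ of $D$. Finally, $F_t$ has even degree and leading coefficient $2t=\varepsilon(2u)^2$. The curve $C_t$ therefore has two geometric points at infinity, each with field of definition $\QQ(\sqrt\varepsilon)$.
\end{proof}

\begin{remark}
When $K=\QQ$, only finitely many $t\in\ZZ$ give an affine rational point on $y^2=F_t(x)$ with $P(x)D(x)\neq 0$. Indeed, fix $\xi\in\calX$ with $D(\xi)\neq 0$, and choose an integer $N\geq 1$ that clears the denominators of $P(\xi)$, $P(\xi)H(\xi)$ and $\gamma=P(\xi)D(\xi)$. If $y^2=F_t(\xi)$ with $y\in\QQ$ and $t\in\ZZ$, then the two numbers $NP(\xi)(H(\xi)+t)\pm Ny$ are integers with product $N^2\gamma\neq 0$. This leaves finitely many possibilities for $t$.
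\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Keep $m$ and $d$ as in \S\ref{S:computation}, and fix an integer $n$ with $0\leq n\leq 8g-17=2d+5$. Define
\[
(a,b,\delta):=
\begin{cases}
(n-2\lfloor n/2\rfloor,\ \lfloor n/2\rfloor,\ 0) & \text{if } 0\leq n\leq 2d-3,\\
(n-2d+4,\ d-2,\ 0) & \text{if } 2d-2\leq n\leq 2d-1,\\
(n-2d,\ d,\ 0) & \text{if } 2d\leq n\leq 2d+3,\\
(n-2d-2,\ d,\ 1) & \text{if } 2d+4\leq n\leq 2d+5.
\end{cases}
\]
In every case, we have
\[
n=a+2b+2\delta,\qquad 0\leq a\leq 3,\qquad 0\leq b\leq d,\qquad b\neq d-1.
\]
If $\delta=1$, set $\varepsilon:=1$. If $\delta=0$, let $\varepsilon$ be a rational prime that is unramified in $K$; it is not a square in $K$.

Let $V=\Aff^{5+d}_\QQ$ be the space of tuples $(\alpha_1,\ldots,\alpha_a,P_1,\beta_1,\ldots,\beta_b,D_1)$, where the $\alpha_i$ and $\beta_j$ are scalars, and $P_1$ and $D_1$ are monic polynomials of degrees $5-a$ and $d-b$, respectively. To such a tuple we attach the polynomials
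\[
P:=P_1\cdot\prod_{i=1}^a(x-\alpha_i)\qquad\text{and}\qquad D:=D_1\cdot\prod_{j=1}^b(x-\beta_j),
\]
and then $H$ and $F_t$ as in \S\ref{S:computation}. Let $u$ be the coordinate on $\Aff^1_\QQ$. By Lemma~\ref{L:root}, the coefficients of $F_{2\varepsilon u^2}$ are regular functions on $V\times\Aff^1_\QQ$. Let $W\subseteq V\times\Aff^1_\QQ$ be the open subset on which $u\neq 0$ and $F_{2\varepsilon u^2}$ is separable. The curves $C_{2\varepsilon u^2}$ form a smooth family over $W$, which gives a morphism
\[
\mu\colon W\to\calH_g.
\]

\begin{lemma}\label{L:surjective}
The morphism $\mu$ is surjective on $\Qbar$-points.
\end{lemma}
\begin{proof}
Any hyperelliptic curve of genus $g$ over $\Qbar$ has a model $y^2=P(x)Q(x)$ in which $PQ$ is separable, $P$ is monic of degree $5$, and $Q$ has degree $2g-3=m+5$. After scaling $y$, we may assume that $Q$ has leading coefficient $4\varepsilon$. Set $u:=1$, $t:=2\varepsilon$ and
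\[
D:=x^{2m}P-Q.
\]
Since $m>0$, the polynomial $D$ is monic of degree $d$. Factoring over $\Qbar$ shows that the pair $(P,D)$ comes from a point of $V(\Qbar)$. The polynomial
\[
P\cdot(x^m-t)^2-D=Q-2tx^mP+t^2P
\]
has degree at most $m+4$, because $2t=4\varepsilon$. The uniqueness in Lemma~\ref{L:root} gives $H=x^m-t$. Therefore, $Q_t=x^{2m}P-D=Q$ and $F_t=PQ$.
\end{proof}

The next lemma is a special case of a well-known specialization theorem of Serre and Noot, cf.~\cite[\S1]{No}. We recall the argument.

\begin{lemma}\label{L:End}
Let $\calA$ be an abelian scheme over a nonempty open subset $B$ of $\Aff^N_\QQ$. Suppose that $\End(\calA_w)=\ZZ$ for some $w\in B(\Qbar)$. Then the set of $w\in B(\QQ)$ with $\End(\calA_w)\neq\ZZ$ is thin.
\end{lemma}
\begin{proof}
Let $\eta$ be the generic point of $B$. Specialization of endomorphisms is injective, so $\End(\calA_\eta)=\ZZ$. Fix a prime $\ell$, and let $G$ be the image of the Galois representation on the $\ell$-adic Tate module of $\calA_\eta$. By \cite[\S10.6]{Se97}, the representation attached to $\calA_w$ also has image $G$ for all $w\in B(\QQ)$ outside a thin set. Take such a $w$. Faltings proved the Tate conjecture for endomorphisms of abelian varieties over finitely generated fields of characteristic $0$, cf.~\cite[Chapter~VI]{FW}. It identifies both $\End(\calA_\eta)\otimes\QQ_\ell$ and $\End(\calA_w)\otimes\QQ_\ell$ with the commutant of the Lie algebra of $G$. Thus $\End(\calA_w)$ has rank $1$ and hence equals $\ZZ$.
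\end{proof}

Now take any proper closed subset $Z$ of $(\calH_g)_{\Qbar}$. We need to find a curve with the properties in Theorem~\ref{T:main} whose moduli point is not in $Z$. Since $\calH_g$ is geometrically irreducible, we may replace $Z$ by the union of its Galois conjugates and assume that it is defined over $\QQ$.

We first choose a pencil. We claim that there is a point $(w_0,u_0)\in W(\QQ)$, with $w_0\in V(\QQ)$, at which the following conditions hold:
\begin{enumerate}
\item $\mu(w_0,u_0)\notin Z$;
\item $PD$ is separable;
\item neither $P_1$ nor $D_1$ has a root in $K$;
\item the Jacobian of the fiber over $(w_0,u_0)$ has endomorphism ring $\ZZ$.
\end{enumerate}
By Lemma~\ref{L:surjective}, the open set $W$ is nonempty and $\mu^{-1}(Z)$ is a proper closed subset of it. Condition (2) also fails only on a proper closed subset. The polynomial $P_1$ has degree at least $2$, and $D_1$ either equals $1$ or has degree at least $2$. A generic monic polynomial of positive degree is irreducible, so (3) holds outside a thin set by (T2).

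For (4), we use a theorem of Zarhin \cite{Za}: if $f\in\QQ[x]$ has degree at least $5$ and its Galois group is the full symmetric group, then the Jacobian of $y^2=f(x)$ has endomorphism ring $\ZZ$. Applying this in degree $2g+2$ and using Lemma~\ref{L:surjective}, we see that the relative Jacobian over $W$ satisfies the hypothesis of Lemma~\ref{L:End}. So (4) holds outside a thin set. The claim now follows from (T1) and (T3).

Fix such a point, and let $P,D,H\in\QQ[x]$ be the polynomials attached to $w_0$. By (2) and (3), the polynomials $P$ and $D$ have exactly $a$ and $b$ roots in $K$, respectively, and all of these roots lie in $\QQ$. Let $\Omega$ be the thin set given by Lemma~\ref{L:points}.

We next choose a fiber of this pencil. Let $B\subseteq\Aff^1_\QQ$ be the open set of those $u$ for which $(w_0,u)\in W$ and $\mu(w_0,u)\notin Z$. It contains $u_0$ by (1), so its complement is finite. By (4) and Lemma~\ref{L:End}, there is a thin set $\Omega'\subseteq\QQ$ such that the Jacobian of $C_{2\varepsilon u^2}$ has endomorphism ring $\ZZ$ for all $u\in B(\QQ)-\Omega'$. By (T1) and (T3), the integers $u\in B(\QQ)$ that lie outside $\Omega\cup\Omega'$ have density $1$. Choose one of them, and set $C:=C_{2\varepsilon u^2}$.

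The curve $C/\QQ$ is hyperelliptic of genus $g$, its moduli point is not in $Z$, and $\End(J_C)=\ZZ$. By Lemma~\ref{L:points}, we have
\[
|C(K)|=a+2b+2\delta=n.
\]
The affine points listed in that lemma are defined over $\QQ$, since the roots of $PD$ in $K$ are rational. The points at infinity occur only when $\varepsilon=1$, and then they are rational as well. Therefore, $C(\QQ)=C(K)$, which completes the proof. \qed

\begin{thebibliography}{CHM97}

\bibitem[BS09]{BS}
N.~Bruin and M.~Stoll, \emph{Two-cover descent on hyperelliptic curves}, Math. Comp. \textbf{78} (2009), 2347--2370.

\bibitem[CHM95]{CHM95}
L.~Caporaso, J.~Harris and B.~Mazur, \emph{How many rational points can a curve have?}, The moduli space of curves (Texel Island, 1994), Progr. Math., vol.~129, Birkh\"auser, 1995, 13--31.

\bibitem[CHM97]{CHM97}
L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

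\bibitem[Fal83]{Fa}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FW92]{FW}
G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, 3rd ed., Aspects of Mathematics, vol.~E6, Vieweg, 1992.

\bibitem[Gaj24]{Ga}
S.~Gajovi\'c, \emph{Reverse engineered Diophantine equations}, Expo. Math. \textbf{42} (2024).

\bibitem[Noo95]{No}
R.~Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

\bibitem[Poo10]{Po}
B.~Poonen, \emph{Curves over every global field violating the local-global principle}, J. Math. Sci. (N.Y.) \textbf{171} (2010), 782--785.

\bibitem[PS14]{PS}
B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one rational point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166.

\bibitem[San24]{Sa}
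K.~Santicola, \emph{Curves with prescribed rational points}, preprint, 2024.

\bibitem[Ser92]{Se92}
J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Ser97]{Se97}
J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[SW18]{SW}
A.~Shankar and X.~Wang, \emph{Rational points on hyperelliptic curves having a marked non-Weierstrass point}, Compos. Math. \textbf{154} (2018), 188--222.

\bibitem[Sur23]{Su}
A.~Suresh, \emph{Constructing curves of high rank via composite polynomials}, 2023, arXiv:2102.02113.

\bibitem[Zar00]{Za}
Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
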